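# Polynomial Time Prediction of Point Processes with Many Interacting Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The log-intensity of a point process is modelled as a neural network of many covariates, with one hidden layer of rectified linear units and weights of arbitrary sign. Under standard cryptographic assumptions, such networks cannot be learned in polynomial time from independent observations. This paper shows that the obstacle disappears when the covariates diffuse. If they form a continuous Itô process with bounded drift and nondegenerate, Hölder continuous volatility, a polynomial time forecaster attains a polynomial rate out of sample from one trajectory. No stationarity, mixing, Markov property or marginal distribution is assumed. The hidden units need not be separated, and the number of covariates can be exponential in a power of the horizon. The proof rests on a crossing formula that turns a signed network with arbitrary design into a positive moment problem with Gaussian design. If learning parity with noise is hard, the result fails when the covariates may jump, when they have no Brownian component, or when a second hidden layer is added.

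## 1 Introduction

Imagine that you must quote, at every instant, the chance that a trade is about to arrive. You follow thousands of prices and other signals. A signal may matter only when some combination of the others exceeds a threshold, and you know neither the combination nor the threshold. A neural network is a natural model. The question is whether it can be fitted in a reasonable time.

Let $N$ be a counting process with intensity
$$\lambda(X(t))=\exp\{g_0(X(t))\},$$
where $X(t)$ is a $K$ dimensional vector of covariates. Sancetta (2017) shows that $g_0$ can be estimated from one stationary ergodic trajectory, with $K$ exponentially large and with no mixing or eigenvalue conditions. There, $g_0$ is essentially additive. Each step of the greedy algorithm searches over the covariates one at a time, and the neural networks considered have a scalar input. For networks of all the covariates, the same step is a nonconvex problem in $K$ dimensions. With independent data, no other algorithm is expected to succeed either.

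This paper shows that serial dependence of a standard kind removes the difficulty. The main features are the following.

1. The function $g_0$ is a network with one hidden layer, with no sign, rank or separation restriction.
2. The drift of the covariates is an arbitrary bounded process. It may depend on the whole past, on $g_0$ and, after a short delay, on $N$.
3. The error is measured out of sample. The horizon required is polynomial in the size of the network and in $\ln K$, and the computing time is polynomial in the horizon and in $K$.
4. Under a standard hardness assumption, one cannot drop continuity of the paths, their Brownian component, or the restriction to one hidden layer.

The result concerns tractability. The exponents produced by the proof are large, and neither an optimal rate nor a practical procedure is claimed.

### 1.1 Relation to the Literature

Gyotoku et al. (2025) and Yara and Terada (2026) give statistical rates for network estimators of an intensity, defined as optimizers of an empirical criterion. The concern here is the cost of computation.

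With independent observations and arbitrary design, one hidden layer is cryptographically hard to learn (Klivans and Sherstov, 2009). This remains true for Gaussian design with slightly noisy responses (Li et al., 2024). Fully polynomial algorithms have recently been found for independent Gaussian inputs and units without thresholds. They require positive output weights (Zheng, 2026, Diakonikolas et al., 2026) or a bounded number of negative ones (Liu and Yan, 2026). Chen et al. (2021) allow arbitrary weights, but they query the network exactly at points of their choice. Here the data are passive and noisy, and the weights and the marginal distributions are not restricted in these ways.

Dependence is known to help in discrete problems. Bshouty et al. (2005) learn Boolean formulas from a uniform random walk, using the fact that pairs of nearby responses reveal squared Fourier coefficients. See also Gaitonde et al. (2024) and Cornacchia et al. (2026). Bayraktar et al. (2026) study the regret of mean field networks fed by a diffusion. I know of no earlier polynomial time guarantee for general signed networks along a passively observed Itô process.

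Several tools are borrowed.

- Locating units by gradient jumps, and merging nearly equal units, follow Chen et al. (2021).
- The search in Lemma 5 uses the iterated compression of moment tensors of Li and Liu (2021) and Diakonikolas and Kane (2024). It also uses Gaussian contractions as in Zheng (2026) and Liu and Yan (2026), and refinement with pruning as in Zheng (2026) and Diakonikolas et al. (2026). The version needed here has a continuous mixing measure and a varying covariance, so it is proved in full.
- The final fit is the exponentiated gradient method (Kivinen and Warmuth, 1997), analysed through monotonicity of the link as in Kakade et al. (2011).

The new part is the reduction of an arbitrary trajectory to a positive moment problem (Lemmas 2 to 4), together with the argument that turns it into a forecast.

### 1.2 Estimation from Crossings

The idea is as follows. The gradient of a unit $a_j(w_j'x-q_j)_+$ jumps by $\pm a_jw_j$ across the hyperplane $w_j'x=q_j$. Over a very short interval the covariates move by a nearly Gaussian vector $Z$, whatever their drift. They cross the hyperplane with probability proportional to $|w_j'Z|$ and to their local time $L_j$ on it. For well separated units, the average squared change of the gradient, given $Z$, is therefore roughly proportional to
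$$\sum_j a_j^2L_j\,|w_j'Z|.$$
This is a network with positive output weights, no thresholds and Gaussian input. The unknown design survives only in the numbers $L_j$.

The proof has to deal with four difficulties. Only events are observed, not gradients. Nearly coincident units may cancel. The volatility changes over time. Finally, a hyperplane that is rarely crossed leaves little trace, although its unit affects the intensity.

### 1.3 Outline of the Paper

Section 2 defines the model and the loss. Section 3 gives the conditions, the results and the algorithm. Section 4 concludes. All proofs are in the Supplementary Material.

## 2 The Model

### 2.1 Representation of the Network

Write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $[\,\cdot\,]_a$ for truncation to $[-a,a]$. The model is
$$g_0(x)=a_0+w_0'x+\sum_{j=1}^m a_j(w_j'x-q_j)_+,\qquad |w_1|=\dots=|w_m|=1. \tag{1}$$

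**Example 1.** If every $w_j$ is a coordinate vector, (1) is an additive linear spline with unknown knots. General $w_j$ give interactions such as $\max\{x_1,x_2\}$, and sums of continuous piecewise linear functions of unknown indices.

Units that almost coincide are treated together. Given $\delta>0$, link $j$ and $l$ if $|w_j\pm w_l|+|q_j\pm q_l|\le\delta$ for one choice of sign. Call the connected components *$\delta$-clusters*.

Since $y_+=y+(-y)_+$, reversing the sign of $(w_j,q_j)$ changes only the affine part of (1). Choose the signs along a spanning tree of each cluster $U$. Then all its units are within $m\delta$ of a representative unit $(w_U,q_U)$. Put
$$a_U=\sum_{j\in U}a_j,\qquad Y_j(t)=w_j'X(t)-q_j,\qquad Y_U(t)=w_U'X(t)-q_U.$$

### 2.2 The Goal

A single number $P\ge2$ will bound all the size parameters. Let $\tau$ be the first time that $|X(t)|_\infty\ge P$ or $|g_0(X(t))|\ge\ln P$. A forecaster produces a predictable process $\hat g(t)$ from the observed past of $(N,X)$ and its own random numbers. Its risk is
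$$\mathcal R_T=\frac1T\,\mathbb E\int_0^{T\wedge\tau}\big(\hat g(t)-g_0(X(t))\big)^2\lambda(X(t))\,dt .$$

The forecaster may read $N$ and $X$ at any past time. Computing time counts these readings, arithmetic operations, elementary functions and random draws. A symmetric eigendecomposition is charged cubic cost.

#### 2.2.1 Connection to Lasso

If the $w_j$ belonged to a known short list, the thresholds could be discretized. The model would then lie near an $l_1$ ball over a finite dictionary, and estimation would be a convex problem of the kind studied by Sancetta (2017). The task is to construct the list.

## 3 Consistency of the Forecaster

### 3.1 Conditions

Fix $\chi\ge1$ and $\alpha\in(0,1/2]$. Let $W$ be a $K$ dimensional Brownian motion for a filtration $(\mathcal F_t)$. Let $\Pi$ be a unit rate Poisson measure on $(0,\infty)^2$, independent of $\mathcal F_\infty$, with filtration $(\mathcal P_t)$.

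**Condition 1.** Stochastic Restrictions.

1. $dX(t)=b(t)dt+\sigma(t)dW(t)$ and $N(dt)=\Pi\big(dt\times(0,\lambda(X(t))]\big)$. Here $X(0)$ is $\mathcal F_0$-measurable, and $b,\sigma$ are progressively measurable for $\mathcal F_t\vee\mathcal P_{(t-1/P)_+}$.
2. $|b(t)|_\infty\le P$ and $\|\sigma(t)-\sigma(s)\|_{op}\le P|t-s|^\alpha$.
3. The eigenvalues of $c(t)=\sigma(t)\sigma(t)'$ lie in $[1/\chi,1]$, and the rows of $c(t)^{-1}$ have $l_1$ norm at most $P$.

**Condition 2.** Parameter Space Restrictions. The function $g_0$ has the form (1), with $w_0,\dots,w_m$ supported on an unknown set $\mathcal A$ of coordinates. Each of $m$, $|\mathcal A|$, $\ln K$, $\max_j|q_j|$ and $|a_0|+|w_0|+\sum_{j\geq1}|a_j|$ is at most $P$.

### 3.2 Consistency Results

**Theorem 1.** *There are constants $\kappa>0$ and $T_0$, depending only on $\chi$ and $\alpha$, and a randomized forecaster with the following properties. Besides the data, it is given only $T$, $\chi$ and $\alpha$, and it runs in time polynomial in $K$ and $T$. Under Conditions 1 and 2,*
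$$\mathcal R_T\le T^{-\kappa}\qquad\text{for all }T\ge\max\{T_0,P^{1/\kappa}\}.$$

Hence the width, the weights and the number of active covariates may grow like a power of $T$, and $K$ may be as large as $\exp\{T^\kappa\}$.

### 3.3 Necessity of the Restrictions

The *learning parity with noise* (LPN) assumption is the following (see Blum et al., 1993). For an unknown $s\in\{0,1\}^k$, one observes independent uniform vectors $z\in\{0,1\}^k$. Each comes with the label $s'z \bmod 2$, flipped independently with probability $1/3$. No randomized polynomial time algorithm predicts the true label of a new $z$ with probability $9/10$ for every $s$.

The next result concerns ordinary randomized algorithms, which read the data to polynomially many digits.

**Theorem 2.** *Under LPN, the conclusion of Theorem 1 is false for every $\kappa>0$ and every polynomial time forecaster if any one of the following is allowed:*

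*(a) $X$ also jumps at integer times, by at most $P$ in each coordinate;*

*(b) $\sigma=0$;*

*(c) $g_0$ has a second hidden layer, consisting of one unit.*

*In (a) and (c) one can take $\sigma$ equal to the identity.*

### 3.4 Remarks on Conditions

Condition 1 restricts the instantaneous covariance. The levels of the covariates can be strongly dependent, multimodal or nonstationary. After rescaling, the Brownian component may be smaller than the drift by any polynomial factor. An adversary who knows $g_0$ can therefore steer $X$ close to any Lipschitz path.

The bound on the rows of $c(t)^{-1}$ is automatic if $P\ge\chi\sqrt K$. It matters only for the logarithmic dependence on $K$. The bounds on $b$ and $\sigma$ are needed only before $\tau$, since one can set $b=0$ and freeze $\sigma$ afterwards.

The delay $1/P$ lets the covariates react to past events after a latency. The exponent $\kappa$ deteriorates as $\chi$ grows or $\alpha$ decreases. The model is assumed to be correctly specified.

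### 3.5 Estimation Algorithm

Time is divided into *epochs* of length $n$. Epochs are divided into *windows* of length $\ell$, and windows into *cells* of length $\Delta_0$. The forecaster takes $P=T^\kappa$. Up to rounding, $n$, $\ell$, $\Delta_0$ and an accuracy $\theta$ are fixed powers of $P$, chosen in the proof.

> **Figure 1. The Forecaster**
>
> Set $\mathcal L:=\emptyset$ and $\gamma:=P^{-5}(\Delta_0/\ell)^{1/2}$. For each epoch:
>
> 1. Set $\Theta:=\{1,x_1,\dots,x_K\}\cup\{(w'x-q)_+:w\in\mathcal L,\ q\in\theta\mathbb Z,\ |q|\le P+1\}$.
> 2. At the start of each window, reset $\pi$ to the uniform distribution on $\pm P^3\Theta$.
> 3. On each cell $(t,t+\Delta_0]$, forecast $\hat g:=[\sum_f\pi_ff(X(t))]_{\ln P}$. Then put $\varepsilon:=\Delta_0e^{\hat g}-1\{N\text{ jumps in the cell}\}$, multiply each $\pi_f$ by $\exp\{-\gamma f(X(t))\varepsilon\}$, and normalize.
> 4. At the end of the epoch, add the output of the search in Theorem 3 to $\mathcal L$.

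Call a cluster $U$ *visible* in an epoch if $|a_U|\ge\theta$ and $|Y_U(t)|\le P^{-3}$ for at least a fraction $\theta$ of the epoch.

**Theorem 3.** *For every $C_0\ge1$ there are $C_2\ge C_1\ge C_0$ and $P_0$, depending only on $C_0,\chi,\alpha$, such that the following holds under Conditions 1 and 2. Let $P\ge P_0$, $\theta=P^{-C_0}$ and $\delta=P^{-C_1}$, and let $n\in[P^{C_2},2P^{C_2}]$ be an integer.*

*There is a randomized search that uses the data of one epoch and runs in time polynomial in $K$ and $P$. It returns at most $P^{C_2}$ unit vectors, each with at most $P$ nonzero entries. With probability at least $1-P^{-5}$, either the epoch does not end before $\tau$, or the output contains a vector within $\theta$ of $w_U$ for every visible $\delta$-cluster $U$.*

A cluster that is not visible is either small or affine along the path on most windows. The restarts in Step 2 deal with the second case.

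### 3.6 Application to Mean Reverting Covariates

For bounded networks and mean reverting covariates, the stopping time can be removed.

**Corollary 1.** *Suppose that $b(t)=-\mu X(t)+\tilde b(t)$, with $1/P\le\mu\le1$ and $|\tilde b(t)|_\infty\le P$, and that the other parts of Conditions 1 and 2 hold. Let $|X(0)|_\infty\le P$ and $\sup_x|g_0(x)|\le\ln P$. For $T\ge P^{3/\kappa}$ larger than a constant, the risk over the whole of $[0,T]$ is at most $2T^{-\kappa}$.*

This includes the Ornstein–Uhlenbeck process, whose invariant law is the Gaussian design of the hardness result of Li et al. (2024).

## 4 Concluding Remarks

Serial dependence is usually treated as a loss of information to be controlled by mixing conditions. For shallow networks it is also a computational resource. A continuous path must cross a hyperplane in order to switch a unit on or off, and a Brownian path reveals the direction of the hyperplanes that it keeps crossing. Theorem 2 describes three ways of hiding the crossings. The best exponent attainable in polynomial time remains open, as does the case of feedback without latency.

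---

# Supplementary Material

## A.1 Proofs of Results

### A.1.1 Preliminary Lemmas and Notation

Throughout, $P$ exceeds a constant that depends on $\chi$, $\alpha$ and the exponents chosen. Write $a\lesssim b$, or $a=O^*(b)$, if $|a|\le P^Cb$. **The exponent $C$ never depends on the exponent of $\delta$.** Hence $O^*(\delta^{1/2})$ can be made smaller than any given power of $1/P$.

An event is *negligible* if its conditional probability is at most $e^{-P}$. This is smaller than every fixed power of $1/P$. Let $\mathcal G_t$ be generated by $\mathcal F_t$, $\mathcal P_t$ and all the random numbers of the forecaster. A subscript $S$ on a vector denotes its projection on the coordinates in $S$.

**Lemma 1.** *Split $[s,s+d]$, $d\le1$, into $k\le(KP)^{O(1)}$ equal steps, with increments $\Delta_lX$. Given $\mathcal G_s$, with probability at least $1-e^{-P^2/4}$, for all $t$ in the interval,*
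$$|X(t)-X(s)|_\infty\lesssim d^{1/2},\qquad |X(t)-X(s)-\sigma(s)(W(t)-W(s))|_\infty\lesssim d^{1/2+\alpha},$$
*and the realized covariance $d^{-1}\sum_l\Delta_lX\Delta_lX'$ equals $c(s)+O^*(k^{-1/2}+d^\alpha)$ entrywise.*

**Proof.** A continuous martingale that starts at zero and has quadratic variation at most $v$ leaves $[-P\sqrt v,P\sqrt v]$ with probability at most $2e^{-P^2/2}$. Since $K\le e^P$, this can be applied to all coordinates and steps at once. It gives the first two bounds, and also
$$\Delta_lX=\sigma(s)\Delta_lW+O^*\big((d/k)^{1/2}d^\alpha\big).$$
Bernstein's inequality for averages of products of Gaussian variables, at level $P^3k^{-1/2}$, completes the proof. ∎

Outside a negligible event, Lemma 1 holds on polynomially many intervals simultaneously.

### A.1.2 Proof of Theorem 1

This proof uses Theorem 3, which is proved in Section A.2. As $P$ grows, the conditions weaken and $\tau$ increases. It is therefore enough to show that $\mathcal R_T\le1/P$ for $P=T^\kappa$. In this proof the exponents hidden in $\lesssim$ are absolute.

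*One window.* Let $t_k$ be the left endpoints of its $k_0=\ell/\Delta_0$ cells, and restrict all sums to $t_k<\tau$. Write $u_k$ for the forecast before truncation, $\hat g_k=[u_k]_{\ln P}$ and $g_k=g_0(X(t_k))$. Before $\tau$, every $f\in\pm P^3\Theta$ is bounded by $P^5$. There are at most $e^{2P}$ such functions, and $|\varepsilon_k|\le1$.

For $n_*$ experts and $k_0$ losses in $[-v,v]$, exponential weighting has regret at most $\gamma^{-1}\ln n_*+\gamma k_0v^2/2$ (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). Hence
$$\sum_k\big(u_k-g(X(t_k))\big)\varepsilon_k\le P^C\sqrt{k_0}$$
for every $g$ in the convex hull of $\pm P^3\Theta$. By Lemma 1,
$$\mathbb E[\varepsilon_k\mid\mathcal G_{t_k}]=\Delta_0(e^{\hat g_k}-e^{g_k})+O^*(\Delta_0^{3/2}).$$
By Azuma's inequality and a union bound over the vertices, the martingale parts of these sums have expected supremum $O^*(\sqrt{k_0})$ over the hull. Thus there is a random variable $\mathcal E\ge0$ such that, simultaneously for all $g$ in the hull,
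$$\sum_k\Delta_0\big(u_k-g(X(t_k))\big)(e^{\hat g_k}-e^{g_k})\le\mathcal E,\qquad \mathbb E\mathcal E\lesssim\ell\big\{(\ell\Delta_0)^{-1/2}+\Delta_0^{1/2}\big\}.\tag{A.1}$$
Since $|g_k|\le\ln P$, we also have
$$(u_k-g_k)(e^{\hat g_k}-e^{g_k})\ge(\hat g_k-g_k)^2/P.\tag{A.2}$$

*Regular epochs.* Call $U$ *found* if $\mathcal L$ contains a vector within $\theta$ of $w_U$. Call an epoch *regular* if it ends before $T\wedge\tau$, Lemma 1 holds on all its cells, and every cluster visible in it was found before it began. Take $\Delta_0$ so small that each $Y_j$ then oscillates by at most $P^{-3}$ on each cell.

Consider a regular epoch and a cluster that is not visible but has $|a_U|\ge\theta$. If $Y_U$ vanishes somewhere in a cell, then $|Y_U|\le P^{-3}$ throughout that cell. This happens in at most $n\theta/\Delta_0$ cells. Hence, on all but a fraction $m\theta\ell/\Delta_0$ of the windows, no such $Y_U$ vanishes.

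On any of these windows, approximate $g_0$ as follows.

- Replace each cluster by $a_U(Y_U)_+$.
- Drop the clusters with $|a_U|<\theta$.
- Replace the remaining found clusters by multiples of elements of $\Theta$.

Every other cluster has constant sign on the window, so it is affine along the path. As $\delta\le\theta$, the total error is $O^*(\theta)$. The coefficients have $l_1$ norm at most $P^3$, so the approximation lies in the hull. By (A.1) and (A.2), the integrated loss on the window is $O^*(\mathcal E+\ell\theta+\ell\Delta_0)$.

*Other epochs.* Suppose that an epoch ends before $\tau$ and has a visible cluster not yet found. Then either the search fails or a new cluster is found. The latter happens at most $m$ times. The loss per unit time before $\tau$ never exceeds $P^2$. Therefore
$$\mathcal R_T\le P^C\big\{(\ell\Delta_0)^{-1/2}+\Delta_0^{1/2}+\theta\ell/\Delta_0\big\}+P^2\big\{(m+2)n/T+2P^{-5}\big\}.$$

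Choose $\Delta_0$, $\ell$ and $\theta$, in that order, to make the first term at most $1/(2P)$, with $1/\Delta_0$ and $\ell$ integers. Take $\delta$ and $n$ from Theorem 3, with $n$ a multiple of $\ell$. Finally, take $\kappa$ so small that $T=P^{1/\kappa}\ge P^6n$. Then $\mathcal R_T\le1/P$. Every step of Figure 1 takes polynomial time. ∎

### A.1.3 Proof of Theorem 2

We use the classical representation of a parity as a ridge function. Let $\psi:\mathbb R\to[0,1]$ equal $j\bmod2$ within $1/4$ of each integer $j\in[0,k]$. Let it be linear between these intervals and constant outside their range. Then $\psi(y)=\sum_ja_j(y-q_j)_+$ with $2k$ terms and $|a_j|=2$.

Let $z_i$ be the LPN vectors, $y_i=s'z_i\bmod 2$ and $K=k+1$. In each case we construct $X$ without knowing $s$, so that
$$g_0(X(t))=y_i\phi(t)/k\quad\text{for }t\in(i-1,i].\tag{A.3}$$
Here $\phi$ is known, $0\le\phi\le2$, and $\phi\ge3/4$ on the third quarter of each interval.

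For (b), let $\phi$ be a trapezoid wave that vanishes at the integers. Take $X(t)=(x_0,\bar x)=\phi(t)(1,z_i)$ and $g_0=k^{-1}\sum_ja_j(s'\bar x-q_jx_0)_+$. Then (A.3) holds by homogeneity.

For (a) and (c), let $\eta(0)=0$ and $d\eta=-[\eta(\lfloor t\rfloor)]_k\,dt+dW$, coordinatewise. Over a polynomial horizon, $|\eta|_\infty\le2k$ except with exponentially small probability. Put $X=8k^2(\gamma_0,\bar\gamma)+\eta$ for a reference path $(\gamma_0,\bar\gamma)$, and write $X=8k^2(x_0,\bar x)$. Then $x_0$ and $s'\bar x$ are within $1/4$ of $\gamma_0$ and $s'\bar\gamma$.

- For (a), take $(\gamma_0,\bar\gamma)=(0,z_i)$ on $(i-1,i]$ and $g_0=\psi(s'\bar x)/k$. Then $\phi=1$.
- For (c), move $\bar\gamma$ linearly from $z_{i-1}$ to $z_i$ during the first quarter of the interval, with $\gamma_0=-1$ and $z_0=0$. In the next three quarters, raise $\gamma_0$ linearly to $1$, hold it, and lower it to $-1$. Take $g_0=(x_0+2\psi(s'\bar x)-2)_+/k$. Then $\phi=(x_0)_+$.

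For large $k$, all size parameters are bounded by $P=k^4$, and $\tau>T$ on the above event. A forecaster as in Theorem 1 would have risk at most $k^{-4}$ at $T=\lceil k^{4/\kappa}\rceil$.

It remains to simulate $N$. Given $X$, let $Q_y$ be the law of the events in $(i-1,i]$ when $y_i=y$. On configurations with at most $k/4$ events, $1/2\le dQ_1/dQ_0\le2$. The other configurations have exponentially small probability. Given the noisy label $\tilde y$, use rejection sampling to draw from $2Q_{\tilde y}-Q_{1-\tilde y}$, restricted to the former configurations and normalized. Since
$$\tfrac23(2Q_y-Q_{1-y})+\tfrac13(2Q_{1-y}-Q_y)=Q_y,$$
this simulates the data in polynomial time, with total variation error $o(1)$.

Insert a new vector $z$ at a uniformly chosen index $i\le T$. Simulate that interval from $Q_0$, which is within $O(1/k)$ of $Q_1$ in total variation. Read $\hat g$ at a uniform time in its third quarter, and predict $1$ if $\hat g>1/(4k)$. By (A.3) and Markov's inequality, the error probability is $o(1)$. This contradicts LPN. ∎

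### A.1.4 Proof of Corollary 1

Let $\bar P=T^\kappa\ge P^3$. With probability at least $1-1/T$, every coordinate of $\int\sigma\,dW$ oscillates by at most $\ln(KT)$ on each unit interval of $[0,T]$. Variation of constants then gives
$$|X(t)|_\infty\le P+P^2+CP\ln(KT)<\bar P/2.$$
Apply Theorem 1, with $\bar P$ in place of $P$, to the process whose drift is switched off once $|X|_\infty$ reaches $\bar P/2$. The exceptional event adds at most $\bar P^2/T\le T^{-\kappa}$ to the risk. ∎

## A.2 Proof of Theorem 3

Put
$$\rho=\delta^{2/\alpha}\le\delta^4,\qquad h=\rho\delta^2,\qquad\varphi(y)=(1-|y|)_+ .$$
Lemma 2 constructs a positive measure carried by the lines $\mathbb Rw_U$. Lemma 3 shows that visible clusters receive enough mass. Lemma 4 estimates local moments of the measure from the events. Lemma 5 recovers the lines from these moments.

### A.2.1 The Crossing Formula

Fix $x$ with $|x|_\infty\le P$ and $|g_0(x)|\le\ln P$, and a covariance matrix $c$ with eigenvalues in $[1/\chi,1]$. Define
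$$d_j=(w_j'x-q_j)/\rho,\qquad J=\{j:|d_j|\le P^2\},\qquad\iota(x)=1\{J\ne\emptyset\}.$$
Let $G$ and $\xi_0$ be independent $\mathcal N(0,c)$ vectors. For each coordinate $k$, put
$$\Gamma_k(z)=\delta^{-2}\lambda(x)^2\,\mathbb E\big[\partial_kg_0(x+\rho G+hz)-\partial_kg_0(x+\rho G)\big]^2 .$$

**Lemma 2.** *There are even functions $f_U=f_U(\cdot\,;x,c)$ such that*
$$0\le f_U(\omega)\lesssim\iota(x)\min\{1,\omega^{-2}\},\tag{A.4}$$
$$\Big(\sum_{j\in U}a_j\varphi(d_j)\Big)^2\lesssim\int f_U+\delta^2\iota(x),\tag{A.5}$$
$$\mathbb E\Gamma_k(z+\xi_0)-\Gamma_k(z)=\sum_Uw_{Uk}^2\int e^{-i\omega w_U'z}f_U(\omega)d\omega+O^*\big(\delta(1+|z_{\mathcal A}|^2)\big).\tag{A.6}$$
*The hidden exponents depend only on $\chi$.*

**Proof.** The difference of derivatives in $\Gamma_k$ equals $\sum_ja_jw_{jk}I_j$, where
$$I_j=1\{d_j+w_j'G+\delta^2w_j'z>0\}-1\{d_j+w_j'G>0\}.$$
Call a term *small* if its expected absolute value is $O^*(\delta^3(1+|z_{\mathcal A}|^2))$. The density of $w_j'G$ is bounded, so $\mathbb E|I_j|\lesssim\delta^2|z_{\mathcal A}|$. If $j\notin J$, then $\mathbb E|I_j|\le e^{-P}+\delta^4|z_{\mathcal A}|^2$, so $I_j$ is small.

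*Different clusters.* Let $j,l\in J$ lie in different clusters. For both signs,
$$|q_j\pm q_l|\le P^2|w_j\pm w_l|+2P^2\rho.$$
The units are not linked, so $|w_j\pm w_l|\ge\delta/(4P^2)$ for both signs. The covariance matrix of $(w_j'G,w_l'G)$ has determinant at least $|w_j-w_l|^2|w_j+w_l|^2/(4\chi^2)$, and one of these two norms is at least $\sqrt2$. The joint density is therefore $O^*(1/\delta)$. The event $I_jI_l\ne0$ confines the pair to a rectangle of area at most $\delta^4|z_{\mathcal A}|^2$. Hence $I_jI_l$ is small.

*One cluster.* Write $w=w_U$, $y=w'z$ and $\eta=w'G$, and let $p$ be the density of $\eta$. Replacing $w_{jk}$ by $w_{Uk}$ makes a small error. Decompose $G=G_\perp+\eta\,cw/(w'cw)$, where $G_\perp$ is independent of $\eta$. For $j\in U\cap J$, put
$$\varsigma_j=\frac{w_j'cw}{w'cw}=1+O^*(\delta),\qquad\eta_j=-\frac{d_j+w_j'G_\perp}{\varsigma_j}.$$
Since $w_j'G_\perp=(w_j-w)'G_\perp$, we have $\mathbb E|\eta_j+d_j|\lesssim\delta$. Also, $|w_j'z-\varsigma_jy|\lesssim\delta|z_{\mathcal A}|$. Up to a small error, $I_j$ can thus be replaced by
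$$1\{\eta+\delta^2y>\eta_j\}-1\{\eta>\eta_j\}.$$

Given $G_\perp$, the product of two such terms is the indicator of an interval of values of $\eta$. This interval has length $(\delta^2|y|-|\eta_j-\eta_l|)_+$, and it lies within $\delta^2|y|$ of both $\eta_j$ and $\eta_l$. The function $\sqrt p$ is even, bounded and Lipschitz. Hence, on the interval,
$$p(\eta)=\sqrt{p(d_j)p(d_l)}+O^*\big(\delta^2|y|+|\eta_j+d_j|+|\eta_l+d_l|\big).$$

Define $\beta_j=\lambda(x)a_j\sqrt{p(d_j)}$ and the random step function $F(r)=\sum_{j\in U\cap J}\beta_j1\{r>\eta_j/\delta^2\}$. We have shown that
$$\Gamma_k(z)=\sum_Uw_{Uk}^2\gamma_U(w_U'z)+O^*\big(\delta(1+|z_{\mathcal A}|^2)\big),\qquad\gamma_U(y)=\mathbb E\int\big(F(r+y)-F(r)\big)^2dr .$$

*Positivity.* By Plancherel's theorem,
$$\gamma_U(y)=\int\frac{1-\cos\omega y}{\pi\omega^2}\,\mathbb E\Big|\sum_j\beta_je^{i\omega\eta_j/\delta^2}\Big|^2d\omega .$$
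Moreover, $\mathbb E\cos\omega(y+w'\xi_0)=e^{-\omega^2w'cw/2}\cos\omega y$. So (A.4) and (A.6) hold with
$$f_U(\omega)=\frac{1-e^{-\omega^2w'cw/2}}{\pi\omega^2}\,\mathbb E\Big|\sum_j\beta_je^{i\omega\eta_j/\delta^2}\Big|^2 .$$
In addition, $\int f_U=\mathbb E\gamma_U(w'\xi_0)$.

*Lower bound.* If $\iota(x)=0$, both sides of (A.5) vanish. Otherwise let $1\le y\le2$ and $\psi=\varphi/\sqrt p$, which is even, bounded and Lipschitz. Then
$$\mathbb E\int\psi(\delta^2r)\big(F(r+y)-F(r)\big)dr=y\lambda(x)\sum_{j\in U}a_j\varphi(d_j)+O^*(\delta).$$
The integrand vanishes outside a set of measure $2m$. By the Cauchy–Schwarz inequality, the square of the left side is $O^*(\gamma_U(y))$. Now $\lambda(x)\ge1/P$, and $\Pr(1\le w'\xi_0\le2)$ is bounded below by a constant. This gives (A.5). ∎

### A.2.2 Local Times

Let the epoch be $[t_0,t_0+n]$. The search draws independent times $t_i$, uniform on $[t_0+i-1,\,t_0+i-2\rho^2]$, for $i=1,\dots,n$. In the analysis, all sums over $i$ are restricted to $t_i<\tau$. This changes nothing when the epoch ends before $\tau$. Put
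$$\bar\iota=\frac1{n\rho}\sum_i\iota(X(t_i)),\qquad\bar f_U=\frac1{n\rho}\sum_if_U(\cdot\,;X(t_i),c(t_i)).$$

**Lemma 3.** *There is $B=P^C$, with $C$ depending only on $C_0$ and $\chi$, such that the following holds if $C_1$ is large enough and $n\ge(\rho\delta)^{-2}$. With probability at least $1-P^{-6}$:*

1. *$\bar\iota\le B$, and $\bar f_U(\omega)\le B\min\{1,\omega^{-2}\}$ for all $U$;*
2. *if the epoch ends before $\tau$, then $\int\bar f_U\ge1/B$ for all visible $U$.*

**Proof.** Write $\langle Z\rangle=n^{-1}\int_{t_0}^{t_0+n}Z(t)1\{t<\tau\}dt$. Define $F_r$ by $F_r''(y)=2\varphi(y/r)/r$ and $F_r(0)=F_r'(0)=0$. Then $0\le F_r(y)\le|y|$ and $|F_r'|\le1$, and $F_r'(y)=\operatorname{sign}y$ for $|y|\ge r$. Each $Y_j$ has drift at most $P^2$ in absolute value and variance rate in $[1/\chi,1]$. Itô's formula for $F_{2r}(Y_j)$ gives
$$\mathbb E\langle1\{|Y_j|\le r\}\rangle\lesssim r.\tag{A.7}$$
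Hence $\mathbb E\bar\iota\lesssim1$. The first claim follows from Markov's inequality and (A.4).

Define the smoothed local time $L_j=\rho^{-1}\langle\varphi(Y_j/\rho)\,w_j'cw_j\rangle$, and let $L_U$ be that of the representative. By Itô's formula, $nL_j$ is the increment of $F_\rho(Y_j)$ over the stopped epoch, minus $\int F_\rho'(Y_j)w_j'dX$.

For $j\in U$ we have $|Y_j-Y_U|\lesssim\delta$ before $\tau$. So $F_\rho'(Y_j)=F_\rho'(Y_U)$ unless $|Y_U|\le P^C\delta$. Use (A.7) for the drift terms, and note that the martingale terms have variance at most $n$. This gives
$$\mathbb E|L_j-L_U|\lesssim\delta+n^{-1/2}.\tag{A.8}$$

Next we bound $L_U$ from below. Let $V=\exp\{-P^3F_\rho(Y_U)\}\in(0,1]$. Where $|Y_U|>\rho$, the drift of $V$ is at least
$$\big(P^6/(2\chi)-P^5\big)V\ge P^3V.$$
Where $|Y_U|\le\rho$, it is at least $-P^5-P^3\rho^{-1}\varphi(Y_U/\rho)w_U'cw_U$. Also, $V\ge e^{-1}$ where $|Y_U|\le P^{-3}$. Itô's formula and (A.7) yield
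$$L_U\ge e^{-1}\langle1\{|Y_U|\le P^{-3}\}\rangle-\mathcal E_1,\qquad\mathbb E|\mathcal E_1|\lesssim\rho+n^{-1/2}.\tag{A.9}$$

The $t_i$ are independent of the path. For a process bounded by $1/\rho$, the average over the $t_i$ therefore differs from $\langle\cdot\rangle$ by $O(\rho+\rho^{-1}n^{-1/2})$ in expected absolute value. Together with (A.8), this gives
$$\frac1{n\rho}\sum_iw_U'c(t_i)w_U\sum_{j\in U}a_j\varphi\big(Y_j(t_i)/\rho\big)=a_UL_U+\mathcal E_2,\qquad\mathbb E|\mathcal E_2|\lesssim\delta .$$

With probability $1-O^*(\delta^{1/2})$, both errors are at most $\delta^{1/2}$ for all clusters. For visible $U$, (A.9) then shows that the left side of the last display is at least $\theta^2/4$ in absolute value. Only terms with $\iota(X(t_i))=1$ contribute to it. By the Cauchy–Schwarz inequality and (A.5),
$$\theta^4\lesssim\bar\iota\Big(\int\bar f_U+\delta^2\bar\iota\Big).$$
The second claim follows when $\delta$ is small enough. ∎

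### A.2.3 Estimation of Local Moments

For a set $S$ of coordinates, define a positive measure $\nu_S$ on pairs $(u,c)$ by
$$\int F\,d\nu_S=\frac1{n\rho}\sum_i\sum_U|w_{U,S}|^2\int F\big(\omega w_U,c(t_i)\big)f_U\big(\omega;X(t_i),c(t_i)\big)\,d\omega .$$
Under $\nu_S$, the vector $u$ lies on at most $m$ lines through the origin.

A *query* consists of:

- a set $S$ with $|S|\le P$ and an integer $0\le D\le C\ln P$;
- a centre $v\in\mathbb R^S$ and a radius $r$, with $|v|,r,1/r\le P^C$;
- a real $2D$-linear form $H$ on $\mathbb R^{1+|S|}$, of Frobenius norm at most one, that can be evaluated in polynomial time.

Its *value* is
$$\mathcal M=\int H(\tilde y,\dots,\tilde y)\,e^{-Dy'cy}\,d\nu_S,\qquad y=\frac{u-v}r,\quad\tilde y=(1,y_S).\tag{A.10}$$

To estimate it, we first estimate gradients. Let $n_0=\lceil h^{-2}\rceil$ and $\Delta=h^{2/\alpha}/n_0$. Let $\hat c(s)$ be the realized covariance on $[s,s+(h/K)^{2/\alpha}]$, with $\lceil(K/h)^4\rceil$ steps. For $a=1,2$, define
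$$\hat\lambda^a(s)=\Delta^{-2}\,1\{N\text{ jumps in }(s+(a-1)\Delta^2,\,s+a\Delta^2]\},$$
$$R^a(s)=\frac{\hat c(s)^{-1}}{n_0\Delta}\sum_{l=1}^{n_0}\Delta_lX\,\Delta_l\hat\lambda^a .$$
Here $\Delta_l$ is the increment from $s+(l-1)\Delta$ to $s+l\Delta$.

For $t=t_i$, put $s_0=t+\rho^2$, $s_1=s_0+2Dh^2/r^2$ and $s_2=s_1+h^2$. Split $[s_0,s_1]$ into $2D$ equal parts. Let $\hat\xi_l$ be $r/h$ times the increment of $X$ on the $l$th part. Define
$$\hat z_l=\big(1,\ i(\hat c(t)^{-1}\hat\xi_l)_S\big),\qquad\hat\Psi=\exp\Big\{\frac ir\sum_lv'\hat\xi_l\Big\}H(\hat z_1,\dots,\hat z_{2D}),$$
$$V=\sum_{k\in S}\Big\{\prod_{a=1}^2\big(R_k^a(s_2)-R_k^a(s_0)\big)-\prod_{a=1}^2\big(R_k^a(s_1)-R_k^a(s_0)\big)\Big\},$$
$$Z_i=\big[V\,[\operatorname{Re}\hat\Psi]_{\delta^{-1/2}}\big]_{\Delta^{-6}},\qquad\hat{\mathcal M}=\frac1{nh}\sum_iZ_i .$$
In the first line, $i$ is the imaginary unit. Set $Z_i=0$ if a required inverse does not exist. The statistic $Z_i$ uses only the data in $[t_i,t_i+2\rho^2]$.

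**Lemma 4.** *For a fixed query, $|\hat{\mathcal M}-\mathcal M|\lesssim\delta^{1/2}(1+\bar\iota)$ with probability at least $1-2\exp\{-n\Delta^{14}\}$. The hidden exponent depends on the exponents in the definition of a query.*

**Proof.** Condition on $\mathcal G_t$, with $t=t_i<\tau$, and write $x=X(t)$, $c=c(t)$. Let $\bar{\mathbb E}$ denote expectation given $\mathcal F_\infty$ as well. Since $2\rho^2<1/P$, this further conditioning determines $X$ on $[t,t+2\rho^2]$, and $N$ is conditionally Poisson there. The statistics with $a=1$ and $a=2$ use disjoint intervals. They are thus conditionally independent, and $\bar{\mathbb E}$ factorizes over the products in $V$.

Work on the event where:

- Lemma 1 holds on all the intervals used;
- the standardized Gaussian increments defined below are bounded by $P$ in each coordinate;
- every $Y_j$ stays within less than $P^2\rho$ of $Y_j(t)$ on $[t,t+2\rho^2]$.

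The complement is negligible, and can be ignored because $|Z_i|\le\Delta^{-6}$. On this event the rows of $\hat c(s)^{-1}-c(s)^{-1}$ have $l_1$ norm $O^*(h^2)$. Also, $|R^a|_\infty\lesssim\Delta^{-5/2}$, so the outer truncation in $Z_i$ is inactive.

*Gradients.* Near $x$, the function $\lambda$ and its Lipschitz constant are $O^*(1)$. Hence $\bar{\mathbb E}\hat\lambda^a(s)=\lambda(X(s))+O^*(\Delta)$, and $|\bar{\mathbb E}R^a(s)|_\infty\lesssim1$. If the path meets no hyperplane during $[s,s+n_0\Delta]$, then $g_0$ is affine along it, and
$$\bar{\mathbb E}\Delta_l\hat\lambda^a=\nabla\lambda(X(s))'\Delta_lX+O^*(h^2\sqrt\Delta).$$
In that case Lemma 1 gives, coordinatewise,
$$\bar{\mathbb E}R^a(s)=\nabla\lambda(X(s))+O^*(h).\tag{A.11}$$

*The case $\iota(x)=0$.* No hyperplane is met, and $X(s_1)$ and $X(s_2)$ are within $O^*(h)$ of $X(s_0)$. By (A.11), $\bar{\mathbb E}V=O^*(h^2)$. Hence $\mathbb E[Z_i\mid\mathcal G_t]=O^*(h^2\delta^{-1/2})$.

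*The case $\iota(x)=1$.* Write the increments of $\sigma(t)W$ as $\rho G$ on $[t,s_0]$, as $h\xi_l/r$ on the parts of $[s_0,s_1]$, and as $h\xi_0$ on $[s_1,s_2]$. Then $G,\xi_0,\dots,\xi_{2D}$ are independent $\mathcal N(0,c)$. Put $\bar\xi=r^{-1}\sum_{l\ge1}\xi_l$ and
$$p_0=x+\rho G,\qquad p_1=p_0+h\bar\xi,\qquad p_2=p_1+h\xi_0 .$$
By Lemma 1, $|X(s_j)-p_j|_\infty\lesssim\rho^{1+2\alpha}=h\delta^2$ for $j=0,1,2$.

Projections of $G$ have bounded densities. So, with probability $1-O^*(\delta^3)$, all three points are farther than $h\delta=\rho\delta^3$ from every hyperplane. Then (A.11) applies, and $\bar{\mathbb E}R^a(s_j)=\lambda(x)\nabla g_0(p_j)+O^*(\rho)$. Thus $\bar{\mathbb E}V$ differs by $O^*(\delta^3)$ in expected absolute value from
$$V^*=\lambda(x)^2\sum_{k\in S}\big\{(\partial_kg_0(p_2)-\partial_kg_0(p_0))^2-(\partial_kg_0(p_1)-\partial_kg_0(p_0))^2\big\}.$$
Replacing $V$ by $V^*$ therefore changes the conditional mean of $Z_i$ by $O^*(\delta^{5/2})$.

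Let $z_l$ and $\Psi$ be defined as $\hat z_l$ and $\hat\Psi$, but from $\xi_l$ and $c$. The vectors $\hat z_l-z_l$ and the difference of the phases are $O^*(\delta^2)$. Expanding by multilinearity,
$$|\hat\Psi-\Psi|\le\delta\bar H,\qquad\bar H=\sum_{E\subseteq\{1,\dots,2D\}}\|H(z_E,\cdot)\|_F,$$
where $H(z_E,\cdot)$ is $H$ with the arguments in $E$ filled in. The $z_l$ are independent, and the eigenvalues of $\mathbb Ez_lz_l^*$ are at most $\chi$. Hence $\mathbb E\bar H^2\le(4\chi)^{2D}\lesssim1$. Since $|\Psi|\le\bar H$,
$$\big|[\operatorname{Re}\hat\Psi]_{\delta^{-1/2}}-\operatorname{Re}\Psi\big|\le\delta\bar H+\delta^{1/2}\bar H^2 .$$

Now $V^*$ is $O^*(1)$, and it vanishes unless a hyperplane separates two of the points $p_j$. Given $\xi_l$'s with $|\xi_l|_\infty\le P$, this has probability $O^*(\delta^2)$. Consequently,
$$\mathbb E[Z_i\mid\mathcal G_t]=\mathbb E[V^*\operatorname{Re}\Psi\mid\mathcal G_t]+O^*(\delta^{5/2}).$$

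Integrate out $G$ and $\xi_0$ by (A.6), with $z=\bar\xi$. Bound the remainder by the Cauchy–Schwarz inequality. Then use, for each $l$,
$$\mathbb E\big[e^{-iy'\xi_l}z_l\big]=e^{-y'cy/2}\,\tilde y .$$
Put $y=(\omega w_U-v)/r$ and recall that $\delta^2/h=1/\rho$. Combining the two cases,
$$\frac{\mathbb E[Z_i\mid\mathcal G_t]}h=\frac1\rho\sum_U|w_{U,S}|^2\int H(\tilde y,\dots,\tilde y)e^{-Dy'cy}f_U(\omega)\,d\omega+O^*\Big(\delta^{1/2}\Big(1+\frac{\iota(x)}\rho\Big)\Big).$$
The average of the main terms over $i$ is $\mathcal M$. The centred variables $Z_i/h$ are martingale differences bounded by $2\Delta^{-6}/h$. Azuma's inequality at level $\delta$ completes the proof. ∎

### A.2.4 Recovery of the Directions

Put $\epsilon=(5000\chi)^{-1/2}$.

**Lemma 5.** *Let $M\ge2$ be an integer, $|S|\le M$ and $r_0\in[1/M,1]$. Let $\nu$ be a positive measure of mass at most $M$, under which $u$ lies on at most $M$ lines through the origin and $c$ has eigenvalues in $[1/\chi,1]$.*

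*There are $C=C(\chi)$ and a randomized algorithm that runs in time $M^C$ and returns a list of points in $\mathbb R^S$. It asks for values (A.10) under $\nu$, with $D\le C\ln M$, $|v|\le2M$ and $r_0\le r\le M$. Suppose that the answers are accurate to within $M^{-C}$. Then any fixed $u_*\in\mathbb R^S$ with*
$$|u_*|\le M,\qquad\nu\{|u-u_*|\le\epsilon r_0\}\ge1/M$$
*is within $r_0$ of the list with probability at least $1-e^{-M}$.*

**Proof.** Start with the list $\{0\}$ and $r=M$. While $r>r_0$, perform the round below and then halve $r$. We show that a round turns a list with a point within $r$ of $u_*$ into a list with a point within $r/2$.

Let $\epsilon_1$ be a small constant depending on $\epsilon$. Let $D$ be a large constant multiple of $\lceil\ln M\rceil$, and let $d=M(D+1)$. Write $\mu_v=e^{-Dy'cy}\nu$ and $\mathcal B=\{|u-u_*|\le\epsilon r_0\}$. The first two steps are run for every $v$ in the list. We analyse them for $|v-u_*|\le r$. In that case $|y|\le2$ on $\mathcal B$, and $\mu_v(\mathcal B)\ge e^{-4D}/M$.

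*Compression.* Define multilinear maps by $\Phi_0=1$ and
$$\Phi_j(z_1,\dots,z_j)=Q_j'\big(\Phi_{j-1}(z_1,\dots,z_{j-1})\otimes z_j\big),\qquad j\le D.$$
Write $\Phi_j(z)$ when all arguments equal $z$. The matrix $Q_j$ is chosen by estimating
$$\Sigma_j=\int\big(\Phi_{j-1}(\tilde y)\otimes\tilde y\big)\big(\Phi_{j-1}(\tilde y)\otimes\tilde y\big)'d\mu_v .$$
Its columns are the $d$ leading orthonormal eigenvectors of the symmetrized estimate, or all of them if there are fewer than $d$.

By induction, the coordinates of $\Phi_j$ are orthonormal multilinear forms. Each entry of $\Sigma_j$ is therefore the value of a query, in which the unused arguments enter through their first coordinate. The matrix has order at most $d(M+1)$. So the operator norm error $\zeta_1$ can be made smaller than any fixed power of $1/M$.

Along each line, $\Phi_{j-1}(\tilde y)\otimes\tilde y$ is a polynomial of degree at most $j$ in the parameter of the line. Hence $\Sigma_j$ has rank at most $d$, and the $(d+1)$st eigenvalue of its estimate is at most $\zeta_1$. The compression of $\Sigma_j$ to the orthogonal complement of the columns of $Q_j$ thus has norm at most $2\zeta_1$ and trace at most $2d\zeta_1$. This says that
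$$\int\big(|\tilde y|^2|\Phi_{j-1}(\tilde y)|^2-|\Phi_j(\tilde y)|^2\big)d\mu_v\le2d\zeta_1 .$$
The integrand is nonnegative. Divide it by $|\tilde y|^{2j}\ge1$ and sum over $j$ to obtain
$$\int\big(1-|\Phi_D(\tilde y/|\tilde y|)|^2\big)d\mu_v\le2Dd\zeta_1<\mu_v(\mathcal B)/2 .$$
Hence $|\Phi_D(e)|^2\ge1/2$ at some point of $\mathcal B$, where $e=\tilde y/|\tilde y|$. Some coordinate $F_0$ of $\Phi_D$ then satisfies $|F_0(e,\dots,e)|\ge(2d)^{-1/2}$.

*Contraction.* For each coordinate $F_0$ of $\Phi_D$, run the following trial. Draw independent standard Gaussian vectors $G_j$ and put $F_j=F_{j-1}(G_j,\cdot)$. Let $A_j$ be $F_{j-1}/\|F_{j-1}\|_F$, arranged as a matrix whose rows are indexed by its first argument. Record a leading left singular vector of $A_j$ for $j=1,\dots,D$.

The matrix $A_jA_j'$ can be computed without forming the tensor. Let $\Omega_D$ be the projection on the chosen coordinate. Let $\Omega_{j-1}$ be the partial trace of $Q_j\Omega_jQ_j'$ over the last factor. Then $A_jA_j'$ is proportional to
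$$(\Phi_{j-1}\otimes I)'Q_j\Omega_jQ_j'(\Phi_{j-1}\otimes I),$$
with $\Phi_{j-1}$ evaluated at $G_1,\dots,G_{j-1}$.

Call step $j$ a *success* if $|e'A_j|>1-\epsilon_1$. In that case $\|A_j-ee'A_j\|_F^2\le2\epsilon_1$, so the recorded vector is within $O(\sqrt{\epsilon_1})$ of $\pm e$.

Let $o_j=|F_j(e,\dots,e)|/\|F_j\|_F\le1$. Suppose that step $j$ is not a success, and write $G_j=\eta e+G_\perp$. Consider the event that:

- $\eta\ge4/\epsilon_1$;
- $|G_\perp'A_j|\le2$;
- $F_{j-1}(G_\perp,e,\dots,e)\,F_{j-1}(e,\dots,e)\ge0$.

By Markov's inequality and the symmetry of $G_\perp$, it has conditional probability at least $p=\frac38\Pr(\eta\ge4/\epsilon_1)$. On this event,
$$o_j\ge\frac{\eta\,o_{j-1}}{\eta(1-\epsilon_1)+2}\ge\frac{o_{j-1}}{1-\epsilon_1/2}.$$
As $o_0\ge(2d)^{-1/2}$, this cannot happen $D$ times in a row. So a trial contains a success with probability at least $p^D$, which is an inverse polynomial in $M$. Run $\lceil3Mp^{-D}\rceil$ trials.

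Rescale each recorded vector to the form $(1,\hat y)$, where possible, and propose the candidate $v+r\hat y$. The first coordinate of $e$ is at least $1/\sqrt5$. For $\epsilon_1$ small enough, a success therefore gives $|\hat y-y_S|\le\epsilon$. Hence, except with probability $e^{-3M}$, some candidate is within $2\epsilon r$ of $u_*$.

*Pruning.* Put $\vartheta=e^{-9\epsilon^2D}/M$. Discard the candidates of norm above $2M$. For each remaining candidate $\hat v$, ask for the total mass of $\mu_{\hat v}$ to accuracy $\vartheta/4$, and discard it if the answer is below $\vartheta/2$.

A candidate within $2\epsilon r$ of $u_*$ has mass at least $\vartheta$, and survives. A candidate farther than $r/16$ from all the lines has mass at most $Me^{-D/(256\chi)}<\vartheta/4$, and is discarded.

The new list is a maximal $r/4$-separated subset of the survivors. It has a point within $r/4+2\epsilon r\le r/2$ of $u_*$. The nearest points on the lines are $r/8$-separated and have norm at most $2M$. So the list has at most $M(1+32M/r)\le33M^3$ points.

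There are at most $2\log_2M+1$ rounds, which gives the stated probability. If a list exceeds $33M^3$ points, stop and return the empty list. The running time is then polynomial whatever the answers. ∎

### A.2.5 Completion of the Proof

Work on the event of Lemma 3, and suppose that the epoch ends before $\tau$. Define
$$\omega_1=\frac1{8B^2},\quad r_0=\frac{\omega_1\theta}4,\quad\omega_2=\frac{\epsilon r_0}2,\quad\zeta=\frac{(\omega_1\omega_2)^2}{2BP},\quad M=\Big\lceil\frac{16BP}{\omega_1\omega_2}\Big\rceil .$$
None of these depends on $\delta$. Assume for now that all queries are answered to within $\min\{\zeta,M^{-C}\}$, with $C$ from Lemma 5.

*Screening.* For each $k\le K$, ask the query with $S=\{k\}$, $D=0$ and $H=1$. Its value is $\sum_Uw_{Uk}^2\int\bar f_U$. Let $S$ now be the set of coordinates whose answer exceeds $\zeta$. Return the empty list if $|S|>P$. With accurate answers, $S\subseteq\mathcal A$. For visible $U$ and $k\notin S$, we have $w_{Uk}^2\le2B\zeta$. Hence $|w_U-w_{U,S}|\le\omega_1\omega_2$.

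*Search.* Apply Lemma 5 to $\nu_S$, whose mass is at most $4mB\le M$. Return the nonzero points of the list, normalized to length one.

Let $U$ be visible. By Lemma 3 and evenness, $\bar f_U$ has mass at least $1/(4B)$ on $[\omega_1,1/\omega_1]$. Some subinterval of length at most $\omega_2$ then has mass at least $\omega_1\omega_2/(8B)$. Take $\omega_0$ in it and put $u_*=\omega_0w_{U,S}$. For every $\omega$ in the subinterval,
$$|\omega w_U-u_*|\le2\omega_2=\epsilon r_0 .$$
Since $|w_{U,S}|^2\ge1/2$, the point $u_*$ satisfies the hypotheses of Lemma 5. With probability at least $1-e^{-M}$, the list contains a point $v$ with
$$|v/\omega_0-w_U|\le r_0/\omega_1+\omega_1\omega_2\le\theta/2 .$$
Then $v/|v|$ is within $\theta$ of $w_U$.

*Accuracy of the answers.* Later queries depend on earlier answers. We handle this by counting transcripts, as in Dwork et al. (2015). Answer each query by $[\hat{\mathcal M}]_{1/\delta}$, rounded to a multiple of $\delta$. The truncation does no harm, because $|\mathcal M|\le M\chi^D\lesssim1$.

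Fix the random numbers of the search. After screening, it asks $Q\lesssim1$ queries, and each is determined by $S$ and the previous answers. The number of queries that could ever be asked is therefore at most
$$K+(K+1)^PQ\,(3/\delta^2)^Q .$$
Its logarithm is $O^*(1)$, since $\ln K\le P$ and, for large $P$, $\ln(1/\delta)\le P$.

Choose $C_1$ so large that the error in Lemma 4 with $\bar\iota\le B$, plus the rounding error, is below $\min\{\zeta,M^{-C}\}$. Then choose $C_2$ so that $n\ge\Delta^{-15}$. By Lemma 4 and a union bound, on the event of Lemma 3 all the answers are accurate, outside a negligible event.

Lemma 5 can be applied conditionally on the data and the $t_i$ as follows. Replace every inaccurate answer by the exact value. The modified answers depend only on the data, the $t_i$ and the query, so the Gaussian draws of each round remain independent of all that precedes them. The modified search coincides with the actual one whenever all answers are accurate.

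The total probability of failure is at most $P^{-6}+e^{-P}+me^{-M}\le P^{-5}$. The number of queries, and the cost of each, are polynomial in $K$ and $P$. ∎
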